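# The Mott to Efros–Shklovskii crossover in typical metastable states of the Coulomb glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the crossover from Mott to Efros–Shklovskii hopping in the Hartree theory of the Coulomb glass, in every dimension $d\ge2$ and with all correlations between energies and positions retained. We give equal weight to the self-consistent states that are stable against one-electron hops, and take the limit of a wide disorder band. The low-energy sites then form an explicit two-species gas. Its density of states is bounded above and below by multiples of $|E|^{d-1}$, so the Efros–Shklovskii bound is saturated. Minus the logarithm of its conductivity is bounded above and below by multiples of the larger of the Mott and Efros–Shklovskii exponents, uniformly through the crossover.

## I. Introduction

At low temperature, localized electrons conduct by variable range hopping. For a constant density of states (DOS) $\nu_0$ and a localization length $\xi$, Mott [1] found $-\ln\sigma\sim(\delta_\xi/T)^{1/(d+1)}$, with $\delta_\xi=1/\nu_0\xi^d$. Efros and Shklovskii (ES) [2] argued that Coulomb repulsion depletes the DOS to $|E|^{d-1}$. This gives $-\ln\sigma\sim(E_\xi/T)^{1/2}$, with $E_\xi=e^2/\xi$.

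Scaling forms for the crossover were obtained in Refs. [3,4] from an assumed DOS. Amir, Oreg and Imry [5] built the resistor network on self-consistent Hartree energies, and observed both laws numerically in two dimensions. Their analytical derivation of scaling neglects the correlations that the interaction creates. Kinetic simulations also support the ES law [6].

The rigorous hopping laws known to us concern independent energies with a prescribed distribution. In that setting upper and lower bounds [7], and then the exact constant [8], have been established. For interacting electrons, saturation of the ES bound is seen in simulations of metastable states, and is supported by replica theory and by marginal stability arguments [9,10]. Efros, Skinner and Shklovskii [11] attribute it to a microcanonical principle: all states allowed by one-electron stability are equally likely. Their calculation then uses the approximate self-consistent equation of Efros [12].

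In this work we take the microcanonical principle as the definition of a typical state, and derive its consequences without a closure approximation. We prove that the gap exponent is exactly $d-1$. We also prove matching upper and lower bounds on $\ln\sigma$ in both regimes and between them. The correlations therefore affect at most the numerical constants in the two laws.

We first define the model and state the results, and explain what the heuristic argument leaves open. We then count the Hartree solutions, determine the Coulomb gap, and calculate the conductance. The last step is the form of the crossover.

## II. The model of hopping between localized states

A sample has $N$ sites $x_i$, independent and uniform in a periodic cube of side $L$. The bare energies $\epsilon_i$ are independent and uniform in $[-W/2,W/2]$, so $\nu_0=N/WL^d$. We set $e^2=\nu_0=k_B=1$. The unit of length is then $r_C=(\nu_0e^2)^{-1/(d-1)}$, and the unit of energy is the gap width $e^2/r_C$.

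We make the Coulomb law periodic with the chord distance $\rho(x)^2=\sum_k(L/\pi)^2\sin^2(\pi x^{(k)}/L)$, and round it off at a length $a$, where $0<a\le1\le L$:

$$V(x)=\frac1{\sqrt{\rho(x)^2+a^2}},\qquad \frac1{1+|x|}\le V(x)\le\frac2{|x|}.\tag{1}$$

Here $|x|$ is the distance on the torus. The kernel is smooth. It is positive definite, since it is a mixture of Gaussians in $\rho$ and $\rho$ is a Euclidean distance in $\mathbb R^{2d}$. We write $V_{ij}=V(x_i-x_j)$.

At Fermi level $\mu$, the zero-temperature Hartree equations are

$$E_i=\epsilon_i-\mu+\sum_{j\ne i}\left(n_j-\tfrac12\right)V_{ij},\qquad n_i=\begin{cases}1,&E_i<0,\\0,&E_i>0.\end{cases}\tag{2}$$

A solution is a *pseudoground state* [13] if no one-electron hop lowers its energy:

$$|E_i|+|E_j|\ge V_{ij}\quad\text{whenever }E_iE_j<0.\tag{3}$$

The ground state is one example, and in general there are many.

For a fixed sample, the *flat measure* is the normalized product of $d\mu$, on $|\mu|\le\sqrt W$, with the counting measure on the pseudoground states at $\mu$. This window of Fermi levels is a vanishing fraction of the band. As in Ref. [5], we consider $W\to\infty$ at fixed $\nu_0$. We take this limit before $L\to\infty$.

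**(A) The limiting gas.** *Let $P$ be the law of a unit-intensity Poisson process of points $(x,E)$, conditioned on Eq. (3). As $N\to\infty$, the flat measure of a typical sample converges to $P$. Precisely, let $F$ be a bounded function of the points in a bounded energy interval, continuous at almost every Poisson configuration. Then the flat average of $F$ converges in probability to its $P$-average $\langle F\rangle$.*

The law $P$ is a Widom–Rowlinson gas [14]: empty and occupied sites exclude each other, over a range that grows as $1/(|E_i|+|E_j|)$. The remaining results concern this gas. Except in Sec. IV, $c$ and $C$ denote positive constants that depend only on $d$.

**(B) The Coulomb gap.** *The DOS $g$ of $P$ satisfies, for all $E$ and $L$,*

$$c\,\min\{1,|E|+1/L\}^{d-1}\le g(E)\le C\,\min\{1,|E|+1/L\}^{d-1}.\tag{4}$$

For transport we use the Miller–Abrahams network in its standard form [15], without algebraic prefactors. The bond conductances are $e^{-\eta_{ij}}$, where

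$$\eta_{ij}=\frac{|x_i-x_j|}{\xi}+\frac{|E_i|+|E_j|+|E_i-E_j|}{2T}.$$

The conductivity is the least power per unit volume dissipated in a unit field:

$$\sigma=L^{-d}\inf_u\sum_{i<j}e^{-\eta_{ij}}\left[(x_j-x_i)^{(1)}+u_j-u_i\right]^2.\tag{5}$$

Here $x_j-x_i$ is the shortest displacement on the torus.

**(C) The conductivity.** *Let $\xi\le r_C$, and put*

$$\eta_*=\max\left\{(\delta_\xi/T)^{1/(d+1)},\,(E_\xi/T)^{1/2}\right\}.$$

*If $\eta_*$ exceeds a constant depending only on $d$, then for all sufficiently large $L$*

$$e^{-C\eta_*}\le\xi^{d-2}\langle\sigma\rangle\le e^{-c\eta_*}.\tag{6}$$

*The same bounds hold for $\sigma$ itself with probability at least $1-e^{-c\eta_*}$.*

## III. Analysis using heuristic arguments

The usual argument notes that Eq. (3) keeps sites with $|E|<t$ a distance $1/t$ apart. Their density is then at most $t^d$. If this bound is attained, hops of length $R$ need an energy $t\sim\min(R^{-d},R^{-1})$ for $R\le1$ and $t\sim R^{-1}$ for $R\geq1$, apart from the bare requirement $t\gtrsim R^{-d}$. Thus $t\sim\max(R^{-d},R^{-1})$, and minimizing $R/\xi+t/T$ gives $\eta_*$.

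Three steps are missing. First, Eq. (3) separates only unlike sites. Like sites may cluster, as simulations show they do [16], so even the upper bound on the density needs proof. Second, an exclusion rule gives no lower bound. Third, percolation depends on the joint distribution of many sites, which the DOS does not determine.

We supply these steps using three properties of $P$. The constraints are linear in the energies, which gives convexity. Like sites are positively correlated. Finally, Eq. (3) is unchanged when one species is raised in $|E|$ and the other is lowered by the same amount.

## IV. Counting the Hartree solutions

We now prove (A). In this section constants may depend on $L$ and $a$, limits are uniform in $\mu$, and $\mathbb E$ averages over samples. Let $v=V(0)$, let $\bar V$ be the spatial mean of $V$, and put $\|q\|^2=\sum_{i,j}q_iq_jV_{ij}$, including the diagonal. Positive definiteness gives

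$$\Big|\sum_jq_j\Big|\le\frac{\|q\|}{\sqrt{\bar V}},\qquad\Big|\sum_jq_jV(x-x_j)\Big|\le\sqrt v\,\|q\|.\tag{7}$$

Let $Y_F(\mu)$ be the sum of $F$ over all solutions of Eq. (2), whether or not they obey Eq. (3). Their number $Y=Y_1$ is at least one. Denote the average over $\mu$ by a bar. We shall show that

$$\overline{Y_F}\to0\ \text{ in probability, if $|F|\le1$ and $F$ has zero Poisson mean.}\tag{8}$$

Since $\overline Y\ge1$, it follows that $\overline{Y_F}/\overline Y$ tends to the Poisson mean for every $F$. The indicator of Eq. (3) involves only $|E|\le v$ and has positive Poisson mean. Applying the conclusion to this indicator, and to its product with $F$, gives (A).

*One solution.* Following the usual counting of metastable states [17], let $P_\mu$ be the law of a sample with one marked solution, each sample being weighted by $Y(\mu)$. Put $q_i=n_i-\frac12$ and $U_i=\sum_{j\ne i}q_jV_{ij}$. Relative to independent uniform positions and fair occupations, the pair $(x,n)$ has density $w/\mathbb EY$. Here $w$ is the product over $i$ of twice the probability that $E_i$ has the required sign. Using $1+y\le e^y$ and Eq. (7),

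$$w\le\exp\Big[-\frac4W\sum_iq_i(U_i-\mu)\Big]\le\exp\Big[vL^d+\frac{\mu^2}{W\bar V}\Big]\le C.$$

Hence $1\le\mathbb EY\le C$, and the density is bounded. Hoeffding's inequality and the law of large numbers therefore apply. With probability tending to one, $\max|U_i|\le N^{2/3}$ and each species has about $N/2$ equidistributed sites.

We work on this event. Given $(x,n)$, the $|E_i|$ are independent and uniform on intervals $[0,(1+o(1))W/2]$. They converge to the Poisson process. The number $\mathcal N(t)$ of sites with $|E_i|\le t$ also satisfies

$$P_\mu(\mathcal N(t)\ge j\mid x,n)\le(Ct/j)^j.\tag{9}$$

*Two solutions.* Let $n'=n+\delta$ be any solution at $\mu+\Delta$, and let $m=\sum|\delta_i|$. Then

$$E_i'=E_i-y(x_i)-v\delta_i,\qquad y(x)=\Delta-\sum_j\delta_jV(x-x_j).$$

Every flipped site changes the sign of its energy, so $\sum\delta_i(E_i'-E_i)\le0$. This reads $\|\delta\|^2\le mv+\Delta\sum\delta_i$. Equation (7) now gives $\sup|y|\le C(|\Delta|+\sqrt m)$. A flipped site has $|E_i|\le|y(x_i)|+v$, and hence

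$$m\le\mathcal N\big(C(|\Delta|+\sqrt m)\big).\tag{10}$$

For $\Delta=0$, let $j$ be the largest integer with $\mathcal N(C\sqrt j)\ge j$. Every solution differs from $n$ only among these $\mathcal N(C\sqrt j)\le j$ sites, so $Y\le2^j$. By Eq. (9),

$$\tau(K):=\limsup_N\,\sup_\mu\,\mathbb E[Y;\,Y>K]\le C\sum_{j>\log_2K}(C/\sqrt j)^j=o(1/K).\tag{11}$$

Now let $|\Delta|\to\infty$, with $|\Delta|\le2\sqrt W$. With probability tending to one, $\mathcal N(t)\le Ct$ for all $t\ge|\Delta|$. Equation (10) gives $m\le C|\Delta|$. The functions $y/\Delta$ thus lie in a fixed bounded family of Lipschitz functions.

The flipped sites are those with $E_i$ between $0$ and $y(x_i)$, up to a margin $v$. The law of large numbers, which is uniform over this compact family, gives $y+V*y=\Delta+o(\Delta)$. The Fourier coefficients of $V$ are nonnegative and summable, so $1+V*$ has a bounded inverse on continuous functions. Therefore

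$$y=\frac{\Delta}{1+\int V}+o(\Delta).$$

In particular, each site with $|E_i|\le H:=\sqrt{|\Delta|}$ has $|E_i'|\ge c|\Delta|$ in every solution at $\mu+\Delta$.

*Self-averaging.* Redraw the $|E_i|$ of these sites, independently and uniformly in $[0,H]$. This preserves $P_\mu$, so the last conclusion holds both before and after. With probability tending to one, the redrawing changes neither the set of solutions at $\mu+\Delta$ nor $Y_F(\mu+\Delta)$.

Given everything that was kept, the mean of $F$ in the marked solution tends in probability to its Poisson mean, zero. This is because about $HL^d\to\infty$ equidistributed sites of each species have independent uniform energies in $[0,H]$. Let $\Psi$ be $Y_F$ truncated to $[-K,K]$. We obtain

$$\mathbb E[Y_F(\mu)\Psi(\mu+\Delta)]=\mathbb EY\cdot\mathbb E_{P_\mu}[F\,\Psi(\mu+\Delta)]\to0.$$

Pairs of Fermi levels closer than $W^{1/4}$ have vanishing weight, so $\mathbb E[\overline{Y_F}\,\overline\Psi]\to0$. Also $\mathbb E|\overline{Y_F}-\overline\Psi|\le\tau(K)+o(1)$. Hence $\mathbb E\overline\Psi^2\le K\tau(K)+o(1)$, and

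$$\limsup\mathbb E|\overline{Y_F}|\le\tau(K)+\sqrt{K\tau(K)}.$$

Letting $K\to\infty$ proves Eq. (8).

The proof also shows that typical solutions of Eq. (2) alone are Poisson and have no gap. Under the flat measure, the gap comes entirely from Eq. (3).

## V. Energy dependence of the Coulomb gap

In this section $E\ge0$ denotes the distance from the Fermi level, for both species. A *floor* is a bounded, almost everywhere continuous function $\varphi(x)\ge0$. Define

$$S(\varphi)=e^{-\Lambda(\varphi)}=P(\text{no empty site has }E<\varphi(x)).$$

By symmetry, the occupied sites give the same function. We call $\Lambda$ the cost of *clearing* the region under $\varphi$, and use the same term for other regions of the $(x,E)$ space. Four properties will be needed.

**(i) Correlation functions.** Given the occupied sites, the empty sites are Poisson above the floor $h(x)=\max_j[V(x-x_j)-E_j]_+$. The correlation function of empty sites at $(x_l,E_l)$, $l=1,\dots,k$, is the probability that they can be inserted. It equals

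$$S(\varphi_*),\qquad\varphi_*(x)=\max_l[V(x-x_l)-E_l]_+.\tag{12}$$

In particular, $g(E)=S([V-E]_+)$ increases with $E$. All correlation functions, including mixed ones, are at most one.

**(ii) Shift symmetry.** Let $Z(\varphi,\varphi')$ be the probability that two independent Poisson processes, raised by $\varphi$ and $\varphi'$, satisfy Eq. (3). Then

$$P(\text{no empty site under }\varphi,\text{ no occupied site under }\varphi')=e^{-\int\varphi-\int\varphi'}\frac{Z(\varphi,\varphi')}{Z(0,0)}.$$

Equation (3) involves only the sum of the two energies, so $Z(t,\varphi)=Z(0,\varphi+t)$ for constant $t$. Consequently

$$P(\text{no empty site under }t,\text{ no occupied site under }\varphi)=S(\varphi+t).\tag{13}$$

**(iii) $\Lambda$ is convex.** Divide the torus into small cells and move each site to the center of its cell. The event defining $Z$ then involves only the lowest energy of each species in each cell. These are independent exponential variables, and the event consists of inequalities linear in them and in the floor values.

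Prékopa's theorem [18] states that marginals of log-concave functions are log-concave. Thus $Z$ is log-concave in the floors. Dominated convergence preserves this as the cells shrink. Finally, $\Lambda(\varphi)=\int\varphi-\ln Z(\varphi,0)+\ln Z(0,0)$.

**(iv) Clearing becomes cheaper when more has been cleared.** Each empty site forbids a region to the occupied ones. Integrating out the latter, the empty sites have a density, relative to the Poisson process, proportional to $\exp(-\text{volume of the union of these regions})$. The factor by which an added site multiplies this density increases with the configuration.

For such densities the continuum FKG inequality [19] states that any two increasing events, or any two decreasing events, are positively correlated. It continues to apply after conditioning on a cleared region. Hence the additional cost of clearing a region $D$ decreases as the already cleared region grows. Cutting $D$ into small pieces, we see that this cost is always at most

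$$\int_Dg(E)\,dx\,dE\le|D|.\tag{14}$$

*The cost of raising a floor.* Let $\kappa=1/4d$, and let $B$ be a cube of side $R$. If $t\le\kappa/2R$ and $\varphi\le\kappa/2R$ on $B$, then

$$\Lambda(\varphi+t1_B)-\Lambda(\varphi)\le CtR.\tag{15}$$

For $R<1$ this follows from Eq. (14). For $R\ge1$, Eq. (1) gives $V\ge2\kappa/R$ between points of $B$. The two species cannot both be present in $B$ below $\kappa/R$, so by symmetry $\Lambda((\kappa/R)1_B)\le\ln2$. By (iv), the left side of Eq. (15) is at most $\Lambda((\varphi+t)1_B)-\Lambda(\varphi1_B)$. This is convex in $t$, vanishes at $t=0$, and is at most $\ln2$ at $t=\kappa/2R$. Equation (15) follows.

Next take $k\ge0$ points $x_l$, an energy $t\ge1/L$, and a floor $\varphi\le t+\max_lV(\cdot-x_l)$. For a ball or the whole torus $\Omega$, with $1/t$-neighborhood $\Omega'$, we claim

$$\Lambda(\varphi+t1_\Omega)-\Lambda(\varphi)\le C\left(k+t^d|\Omega'|\right).\tag{16}$$

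Let $\ell(x)$ be the smaller of $1/t$ and the distance to the nearest $x_l$. Then $\varphi\le3/\ell$ and $t\le1/\ell$. Partition the torus into the maximal dyadic cubes whose side obeys $R\le(\kappa/6)\inf_B\ell$. Equation (15) applies to each of them.

The parent of each cube fails this condition, and $\ell$ is 1-Lipschitz, so $\ell\le CR$ on the cube. Its cost is thus at most $Ct\int_B\ell^{1-d}$. Raise the floor successively on the cubes that meet $\Omega$, all of which lie in $\Omega'$. The total cost is at most

$$Ct\int_{\Omega'}\ell^{1-d}\le Ct^d|\Omega'|+Ckt\int_{|x|<1/t}|x|^{1-d}dx,$$

which proves Eq. (16).

*The upper bound.* Let $N_t$ count the empty sites below $t\ge1/L$. Integrating $S(\varphi_*)$ over $k$ unordered points below $t$ gives $\langle\binom{N_t}k\rangle$. By Eq. (13), the same integral of $S(\varphi_*+t)$ gives $P(N_t=k)$. Equation (16) compares the integrands:

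$$\Big\langle\binom{N_t}{k}\Big\rangle\le e^{Ck+C(tL)^d}\,P(N_t=k).$$

Multiply by $\theta^k$, with $\theta=e^{-C}$, and sum over $k$:

$$\big\langle(1+\theta)^{N_t}\big\rangle\le e^{C(tL)^d}.\tag{17}$$

This estimate controls the clustering of like sites. Jensen's inequality gives $L^d\int_0^tg\le C(tL)^d$. Since $g$ is increasing, the choice $t=2(E+1/L)$ proves the upper bound in Eq. (4).

*The lower bound.* For $E'<E$, apply Eq. (14) to the shell between the floors $[V-E]_+$ and $[V-E']_+$:

$$\ln\frac{g(E)}{g(E')}\le(E-E')\int_{|x|<2/E'}g(2/|x|)\,dx.\tag{18}$$

This inequality takes the place of the self-consistent equation of Ref. [12]. With $\alpha(E)=g(E)/E^{d-1}$ it gives

$$\ln\frac{g(E)}{g(E/2)}\le C_1E\int_{E/2}^\infty\alpha(u)\,\frac{du}{u^2}.\tag{19}$$

Let $E\ge1/L$. The upper bound gives $\alpha\le C_2$ in the integral. Therefore $g(E)\le\Gamma g(E/2)$, with $\Gamma=e^{2C_1C_2}$. Iterating, $\alpha(u)\le2^{d-1}\Gamma^j\alpha(E)$ for $E/2\le u\le2^jE$. The right side of Eq. (19) is thus at most

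$$C_1\left[2^d\Gamma^j\alpha(E)+C_22^{-j}\right].$$

Fix $j$, and then $\alpha_*>0$, so that this is at most $\ln2$ whenever $\alpha(E)\le\alpha_*$. In that case $\alpha(E/2)\ge2^{d-2}\alpha(E)\ge\alpha(E)$. In the opposite case $\alpha(E/2)\ge\alpha_*/\Gamma$. Thus

$$\alpha(E/2)\ge\min\{\alpha(E),\alpha_*/\Gamma\}.$$

Equation (14) gives $\alpha(1)\ge\exp(-\int[V-1]_+)\ge c$. Induction and the monotonicity of $g$ prove the lower bound for $E\ge1/L$.

Finally, use Eq. (18) with $E=1/L$ and $E'=0$, integrating over the torus. The upper bound makes the right side at most $CL^{-1}\int|x|^{1-d}dx\le C$. So $g(0)\ge cg(1/L)$, which completes (B).

## VI. Calculation of the conductance

Divide the torus into $M=J^d$ boxes of side $R=L/J$. For any set $A$ of $k$ boxes and any $t\ge2/L$, we shall prove

$$P(\text{no empty site below }t\text{ in }A)\le\exp\left[-ckR^d\min(t,t^d)\right],\tag{20}$$

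$$P(\text{every box of }A\text{ has a site with }|E|<t)\le\left[Ct\min(R,R^d)\right]^{k/8}.\tag{21}$$

These estimates replace independence in the percolation argument.

*Proof of Eq. (20).* By Eq. (13), $S(t)-S(t+s)$ is the probability of no empty site below $t$ and at least one occupied site below $s$. By (i), it is at least $sL^dS(\max(t,V))-O(s^2)$.

The floors $\max(t,V)$ and $\max(t,V-t)$ differ by at most $t$, and only where $|x|\le2/t$. For $t\ge1/L$, Eq. (16) and (iv) give

$$S(\max(t,V))\ge cS(\max(t,V-t))\ge cS(t)g(t).$$

Thus $\Lambda'(t)\ge cL^dg(t)$. Integrating from $t/2$ to $t$ and using (B), we find $\Lambda(t)\ge cL^d\min(t,t^d)$.

We pass to $A$ by the argument behind Shearer's inequality [20]. Order the boxes, and let $\Delta_b$ be the cost of clearing box $b$ up to $t$ after all earlier boxes. Then $\sum_b\Delta_b=\Lambda(t)$, while (iv) gives $\Lambda(t1_A)\ge\sum_{b\in A}\Delta_b$. Averaging over the $M$ translates of $A$ yields $\Lambda(t1_A)\ge(k/M)\Lambda(t)$, and hence Eq. (20).

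*Proof of Eq. (21).* Let $H_A$ be the event that every box of $A$ has an empty site below $t$. Suppose $tR\le\theta$. Given the occupied sites, the counts in the boxes are independent Poisson variables, with means

$$X_b(t)=\int_b[t-h]_+\le tR\,X_b(1/R).$$

Using $X\le e^{\theta X}/\theta$ and Eq. (17),

$$P(H_A)\le(tR/\theta)^k\Big\langle e^{\theta\sum_bX_b(1/R)}\Big\rangle=(tR/\theta)^k\big\langle(1+\theta)^{N_{1/R}}\big\rangle\le(tR/\theta)^ke^{CM}.$$

For $k\ge M/2$ this is at most $(CtR)^{M/2}$.

For general $A$, take $m=\lceil M/k\rceil\le2M/k$ random translates. On average they leave a fraction at most $1/e$ of the boxes uncovered, so some choice covers half of them. The events $H_A$ are increasing. The FKG inequality therefore gives $P(H_A)^m\le(CtR)^{M/2}$, and so $P(H_A)\le(CtR)^{k/4}$. After enlarging $C$, this also holds trivially for $tR>\theta$.

By (i) we also have $P(H_A)\le(tR^d)^k$. Finally, if every box contains a site of either species, at least half of the boxes share one species. Summing over the $2^k$ assignments proves Eq. (21).

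We now prove (C). For a parameter $\eta\ge1$, put $t=\eta T$ and choose $R\in[\eta\xi,2\eta\xi]$ with $J$ an integer. In our units, the smaller of $\eta_*^2T\xi$ and $\eta_*^{d+1}T\xi^d$ equals one. The geometric arguments follow the percolation method of Refs. [7,15].

*Upper bound on $\sigma$.* Take $\eta=\beta\eta_*$, with $\beta<1$. Then $t\min(R,R^d)\le2^d\beta^2$. Mark the boxes that contain a site with $|E|<t$. Let $K_b$ be the size of the cluster of touching marked boxes that contains $b$, with $K_b=0$ if $b$ is unmarked.

At most $C^k$ connected sets of $k$ boxes contain $b$. For a small enough constant $\beta$, Eq. (21) therefore gives

$$P(K_b\ge k)\le2^{-k}.\tag{22}$$

A bond with $\eta_{ij}\le\eta$ has both ends in one cluster. A cluster with fewer than $J/3$ boxes does not wind around the torus. On all sites of such a cluster, take $u_i$ to be minus the first coordinate, measured from a point of the cluster. Put $u_i=0$ elsewhere.

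The bracket in Eq. (5) then vanishes on bonds inside these clusters with $\eta_{ij}\le\eta$. On any bond between boxes $b$ and $b'$ it is at most $|x_i-x_j|+R(K_b+K_{b'})$ in absolute value. Since $e^{-\eta_{ij}}\le e^{-\eta/2}e^{-\eta_{ij}/2}$ when $\eta_{ij}>\eta$,

$$L^d\sigma\le CR^2\sum_b(1+K_b)^2\left[e^{-\eta/2}+1_{K_b\ge J/3}\right]Q_b,$$

$$Q_b=\sum_{i\in b}\sum_{j\ne i}\left(1+\frac{|x_i-x_j|^2}{R^2}\right)e^{-\eta_{ij}/2}.$$

The summand of $Q_b$ is at most $Ce^{-|x_i-x_j|/4\xi-(|E_i|+|E_j|)/4T}$. The assumptions $\xi\le1$ and $\eta_*\ge1$ imply $T\xi^d\le1$. Since all correlation functions are at most one, $\langle Q_b^2\rangle\le C(1+TR^d)^2\le C\eta^{2d}$. The Cauchy–Schwarz inequality and Eq. (22) now give

$$\limsup_{L\to\infty}\,\xi^{d-2}\langle\sigma\rangle\le C\eta^de^{-\eta/2}.$$

This proves the upper bound in Eq. (6). Markov's inequality gives the corresponding statement in probability.

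*Lower bound on $\sigma$.* Take $\eta=\beta\eta_*$, now with $\beta>1$. Then $R^d\min(t,t^d)\ge\beta^{d+1}$. Call a box good if it contains an empty site below $t$, and select one such site in it. By Eq. (20), any $k$ given boxes are all bad with probability at most $p^k$, where $p=e^{-c\beta^{d+1}}$. Selected sites in adjacent good boxes have $\eta_{ij}\le(4d+1)\eta$.

Cut the lattice of boxes into $J^{d-2}$ planar slices containing the first direction. Call an edge good if both its boxes are good. Consider a path of $J$ distinct edges in the dual lattice of a slice. If more than half of the edges it crosses are bad, then at least $J/8$ of the at most $2J$ adjoining boxes are bad. This has probability at most $4^Jp^{J/8}$.

There are at most $J^d4^J$ such paths in all the slices. Fix $\beta$ so that $p<16^{-8}$. With probability tending to one, every such path then crosses at least $J/2$ good edges.

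Given $u$, put $w_b=x_i^{(1)}+u_i$ on a good box with selected site $i$. On a bad box, let $w_b$ be the first coordinate of its center. On the unrolled torus, $w$ increases by $L$ per period in the first direction. For $0\le\lambda<L$, assign to each oriented edge the integer

$$I_\lambda(b,b')=\Big\lfloor\frac{w_{b'}-\lambda}L\Big\rfloor-\Big\lfloor\frac{w_b-\lambda}L\Big\rfloor.$$

These integers sum to zero around each plaquette, and to one around the first period. On the dual lattice of a slice they form a divergence-free flow with nonzero net flux. Its support contains a cycle that winds around the torus, and so has at least $J$ edges. Hence $I_\lambda\ne0$ on at least $J/2$ good edges.

Since $\int_0^L|I_\lambda|\,d\lambda=|w_{b'}-w_b|$, the good edges of each slice satisfy $\sum|w_{b'}-w_b|\ge LJ/2$. There are at most $2J^2$ of them, so $\sum(w_{b'}-w_b)^2\ge L^2/8$. Summing over the slices,

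$$\sigma\ge\tfrac18R^{2-d}e^{-(4d+1)\eta}.\tag{23}$$

As $R\le2\eta\xi$, this completes the proof of (C).

## VII. Form of the crossover

Restoring units, define

$$T_x=\left(E_\xi^{d+1}/\delta_\xi^2\right)^{1/(d-1)},\qquad z=T_x/T,\qquad\Phi(z)=\max\{z^{1/(d+1)},z^{1/2}\}.$$

Result (C) says that $-\ln(\xi^{d-2}\langle\sigma\rangle)$ lies between two constant multiples of

$$\eta_*=(\delta_\xi/E_\xi)^{1/(d-1)}\,\Phi(T_x/T).\tag{24}$$

For $d=2$ this is the scaling form of Ref. [5], with $T_x=E_\xi^3/\delta_\xi^2$. Mott's law holds for $T\gg T_x$ and the ES law for $T\ll T_x$.

The scaling becomes an identity in the limit of strong localization. In reduced units,

$$\xi\eta_{ij}=|x_i-x_j|+\tfrac z2\left(|E_i|+|E_j|+|E_i-E_j|\right).$$

For a given configuration, let $f(z)$ be the least number such that the bonds with $\xi\eta_{ij}\le f$ contain a loop winding in the first direction. That loop bounds $\sigma$ below by a constant times $e^{-f/\xi}$. Conversely, a bounded $u$ cancels the voltage on all bonds with $\xi\eta_{ij}<f$. This bounds $\sigma$ above by a constant times $e^{-f/\xi}$. Both constants may depend on the configuration, but not on $\xi\le1$. Therefore, as $\xi\to0$ at fixed $z$, $a$ and $L$,

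$$-\ln(\xi^{d-2}\sigma)=(\delta_\xi/E_\xi)^{1/(d-1)}\left[f(T_x/T)+o(1)\right].\tag{25}$$

The box constructions of Sec. VI depend only on $\xi\eta$ and $z$. Equation (22) excludes a winding loop for $\xi\eta\le c\Phi(z)$, and the bonds used in Eq. (23) contain one. With probability tending to one as $L\to\infty$,

$$c\,\Phi(z)\le f(z)\le C\,\Phi(z).\tag{26}$$

Equation (25) also holds with the finite-temperature Hartree energies used in Ref. [5]. These solve

$$\tilde E_i=E_i+\sum_{j\ne i}V_{ij}\Big[\frac1{1+e^{\tilde E_j/T}}-n_j\Big].$$

In the present limit $T=\xi/z\to0$. On the set $\sup_i|\tilde E_i-E_i|\le\frac12\min_i|E_i|$, the right side moves each energy by at most $V(0)\sum_je^{-|E_j|/2T}=o(T)$. Its Lipschitz constant is at most this quantity divided by $T$. It is therefore a contraction, and its fixed point changes every conductance by a uniform factor $1+o(1)$.

## VIII. Summary

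For typical pseudoground states in the wide-band limit, the Coulomb gap has exponent exactly $d-1$, and the DOS at the Fermi level is of order $L^{1-d}$. The conductivity of the Hartree network obeys Mott's law above $T_x$ and the ES law below it. All of these are two-sided bounds, and no correlation between energies and positions has been discarded.

The results concern the flat measure, averaged over a window of Fermi levels, with $W\to\infty$ taken first. We have not shown that a particular relaxation process samples this measure. The results do not describe the true ground state, where many-electron stability is expected to deepen the three-dimensional gap [11,12]. Finite-temperature shifts of the energies are controlled only in the limit of Sec. VII. The sharp constants, and the convergence of $f$ as $L\to\infty$, remain to be determined.
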